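\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cla}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{The smallest VC-saturated set systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl, Kiselev, Kupavskii and Patk\'os showed that for $d\ge 3$ and $n\ge 2d$ there is a maximal family $\ff\subseteq 2^{[n]}$ of VC-dimension $d-1$ with at most $4^d$ members, and asked for a lower bound $c^d$ with $c>2$. We prove that the minimum size of such a family is exactly $2^d+2$ for every $d\ge 3$ and $n\ge 1100d$, and that it is $(2+o(1))^d$ in the whole range $n\ge 2d$.
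\end{abstract}

\section{Introduction}

This paper is about how small a set system can be if no set can be added to it without raising its Vapnik--Chervonenkis dimension. The \emph{trace} of a family $\ff$ on a set $S$ is $\ff|_S:=\{F\cap S:F\in\ff\}$. The set $S$ is \emph{shattered} if $\ff|_S=2^S$, and $VC(\ff)$ is the maximum size of a shattered set. The opposite question, about the largest families, has a classical answer.

\begin{thm}[Sauer \cite{Sau}, Shelah \cite{She}, Vapnik, Chervonenkis \cite{VC}]\label{sauer}
The maximum size of a family $\ff\subseteq 2^{[n]}$ with $VC(\ff)\le d$ is $\sum_{i=0}^d\binom ni$.
\end{thm}

A family $\ff\subseteq 2^{[n]}$ is \emph{$d$-saturated} if $VC(\ff)=d$ and adding any new subset of $[n]$ increases the VC-dimension. The least size of such a family is denoted by $sat_{VC}(n,d)$. By a result of Dudley \cite{Dud}, $sat_{VC}(n,1)=n+1$, so in dimension one every saturated family attains the bound of Theorem~\ref{sauer}. Dudek, Pikhurko and Thomason \cite{DPT}, working in the language of matrices, proved that $sat_{VC}(n,2)=10$ for $n\ge4$, and asked in which higher dimensions the saturation number stays bounded. Frankl, Kiselev, Kupavskii and Patk\'os \cite{FKKP} showed that it does in all of them. For $d\ge3$ and $n\ge 2d$ they obtained
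$$2^d\le sat_{VC}(n,d-1)\le 4^d,$$
with the better upper bound $\frac12\binom{2d}{d}$ when $d$ is odd or at least $14$. They posed the problem of proving a lower bound $c^d$ with $c>2$.

We determine the saturation number in every dimension once $n$ is a large enough multiple of $d$. In particular, no such $c$ exists.

\begin{thm}\label{main}
For every $d\ge 3$ and $n\ge 1100d$,
$$sat_{VC}(n,d-1)=2^d+2.$$
Moreover, $2^d+2\le sat_{VC}(n,d-1)\le 2^{d+O(d^{2/3})}$ for every $d\ge3$ and $n\ge 2d$, with an absolute implied constant.
\end{thm}

The constant $1100$ has not been optimized, but a linear threshold is necessary: by Proposition~\ref{range} below, the constant cannot be replaced by any number less than $2$. For $d\ge4$ and $2d\le n<1100d$ the theorem gives only the exponential rate, which leaves the following question.

\begin{prob}
Is $sat_{VC}(n,d-1)=2^d+2$ for all $n\ge(2+o(1))d$?
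\end{prob}

\section{What a small saturated family looks like}\label{prelim}

We identify subsets of $[n]$ with vectors in $\F^n$. Let $n\ge d\ge3$ and $VC(\ff)<d$. A vector $y$ is \emph{admissible} for $\ff$ if $VC(\ff\cup\{y\})<d$. Thus $\ff$ is $(d-1)$-saturated exactly when its members are its only admissible vectors. A $d$-set $S$ is \emph{critical} if $\ff|_S$ misses exactly one vector, which we denote by $p_S$. Then $y$ is admissible if and only if $y|_S\ne p_S$ for all critical $S$.

If $|\ff|=2^d-1+j$ and $S$ is critical, then the traces on $S$, listed with multiplicity, are the vectors other than $p_S$, once each, together with $j$ \emph{surplus} vectors $q_1,\dots,q_j\neq p_S$. We use this to prove the lower bound, by extending the counting argument given for $d=3$ in \cite{DPT}.

\begin{prop}\label{lower}
If $d\ge3$ and $n\ge d+3$, then $sat_{VC}(n,d-1)\ge 2^d+2$.
\end{prop}

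\begin{proof}
A $(d-1)$-saturated family $\ff$ has a critical set, so suppose that $|\ff|=2^d-1+j$ with $j\in\{0,1,2\}$. After complementing some coordinates we may assume that $\Delta_i:=\sum_{F\in\ff}(-1)^{F(i)}\ge0$ for all $i$. If $S$ is critical and $i\in S$, then
\begin{equation}\label{bias}
\Delta_i=\sum_{l=1}^j(-1)^{q_l(i)}-(-1)^{p_S(i)}.
\end{equation}
Hence $p_S(i)=0$ forces $j\ge1$ and $q_l(i)=0$ for all $l$. As $q_l\ne p_S$, it follows that $p_S\ne0$.

Suppose that $p_S$ has a single $1$, in coordinate $i$. Then all $q_l$ are zero and $\Delta_i=j+1$. By \eqref{bias}, $p_{S'}(i)=1$ for every critical $S'$ containing $i$. So changing the $i$-th entry of a member from $1$ to $0$ gives an admissible vector, that is, another member. At least $2^{d-1}-1\ge3$ members have a $1$ in coordinate $i$, so $\ff$ has at most $|\ff|-3<2^d-1$ traces on any set avoiding $i$. Thus every critical set contains $i$, and all $2^{n-1}>|\ff|$ vectors with $y(i)=0$ are admissible, a contradiction.

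Every $p_S$ therefore has at least two ones, and $\ff$ contains all vectors of weight at most one. The zero trace now occurs at least $n-d+1\ge4$ times on a critical set, whereas no trace occurs more than $j+1\le3$ times.
\end{proof}

The surplus vectors also show that this bound cannot be attained when $n$ is much smaller than $2d$.

\begin{prop}\label{range}
If $d+2\le n<2d$ and $sat_{VC}(n,d-1)\le 2^d+2$, then $2d-n\le\sqrt{2n\ln(3n^3)}$.
\end{prop}

\begin{proof}
Let $\ff$ be $(d-1)$-saturated with $|\ff|\le2^d+2$. For a $3$-set $J$ and $p\in\F^J$, let $x_{J,p}\in\F^n$ be equal to $p$ on $J$, and in every other coordinate let it take a least common value among the members of $\ff$ with trace $p$ on $J$. A critical set $S$ has at most three surplus vectors, so they all differ from $p_S$ on some $3$-set $J\subseteq S$. Put $p=p_S|_J$. Each extension of $p$ to $S$ other than $p_S$ is the trace of exactly one member, and so $x_{J,p}|_S=p_S$. Consequently, each of the at least $2^{n-1}$ non-members agrees with some $x_{J,p}$ in at least $d$ coordinates. Hoeffding's inequality gives $8\binom n3e^{-(2d-n)^2/(2n)}\ge\frac12$, which implies the statement.
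\end{proof}

For the upper bounds it is enough to work on one ground set. This is a variant of the duplication argument of \cite{DPT,FKKP}.

\begin{prop}\label{dup}
Let $\ff\subseteq\F^n$ satisfy $VC(\ff)<d$, and suppose that all its admissible vectors lie in a set $\mathcal A$. If for some $i$ no two vectors of $\mathcal A$ differ only in coordinate $i$, then $sat_{VC}(n',d-1)\le|\mathcal A|$ for all $n'\ge n$.
\end{prop}

\begin{proof}
Add $n'-n$ copies of coordinate $i$, which does not change the VC-dimension, and extend the resulting family to a $(d-1)$-saturated one. Take a member of the extension. Whichever single copy of $i$ we keep, we get an admissible vector for $\ff$, and thus a vector of $\mathcal A$. So the member has the same entry in all the copies, and there are at most $|\mathcal A|$ members.
\end{proof}

The families in \cite{FKKP} are built from intersecting families in $\binom{[2d]}d$. Ours are built from linear spaces, which realize many traces with few repetitions. In Section~\ref{random} we use a random linear code to cover the range $n\ge2d$. In Section~\ref{exact}, which is independent of Section~\ref{random}, we obtain the exact value by replacing eight points of $\F^d$ with the ten sets of an extremal example for $d=3$.

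We describe that example now. It is the $2$-$(6,3,2)$ design
$$\ee=\{123,\,124,\,135,\,146,\,156,\,236,\,245,\,256,\,345,\,346\}.$$
Every point of $[6]$ lies in five of its triples and every pair in two. For a triple $T\subset[6]$ put $\beta(T)=0$ if $T\in\ee$ and $\beta(T)=1$ otherwise. If $abc$ and $abe$ are the two triples of $\ee$ containing $\{a,b\}$, we call $\{c,e\}$ the \emph{opposite} of $\{a,b\}$.

\begin{cla}\label{design}
(i) For a triple $T$, the only vector missing from $\ee|_T$ is the constant vector $\beta(T)$. Also, $\sum_{E\in\ee}(-1)^{|E\cap T|}=\pm4$.

(ii) For $t\in[6]$ and $\beta\in\F$, any three points of $[6]\setminus\{t\}$ include two points $s,s'$ with $\beta(\{t,s,s'\})=\beta$.

(iii) If $\{c,e\}$ is the opposite of $\{a,b\}$, then the traces of $\ee$ on $(a,b,c,e)$ are
\begin{equation}\label{nine}
1110,\ 1101,\ 1010,\ 1001,\ 0110,\ 0101,\ 1000,\ 0100,\ 0011.
\end{equation}
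Every pair is the opposite of some pair.
\end{cla}

\begin{proof}
(i) By inclusion--exclusion, each subset of $T$ of size $3,2,1,0$ occurs as a trace $1,1,2,0$ times, respectively, if $T\in\ee$, and $0,2,1,1$ times otherwise.

(ii) The link of $t$ is a $2$-regular graph on five vertices. So it and its complement are $5$-cycles, and have no independent set of size three.

(iii) The links of $a$ and $b$ have no triangles, so $ace,bce\notin\ee$. The degrees now show that the first eight vectors in \eqref{nine} occur once each and the last occurs twice. In particular, the opposite of $\{c,e\}$ is $[6]\setminus\{a,b,c,e\}$, and for the same reason the opposite of that pair is $\{a,b\}$.
\end{proof}

By (ii), every subset of $[6]$ that is not in $\ee$ either contains a triple outside $\ee$ or is disjoint from a triple of $\ee$. So $\ee$ is $2$-saturated by (i), and Proposition~\ref{dup} recovers the known upper bound for $d=3$.

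\section{Random construction}\label{random}

Here we prove the second upper bound of Theorem~\ref{main}. In view of the bound $4^d$ from \cite{FKKP}, we may assume that $d$ is large. Put
$$t=\lceil d^{2/3}\rceil,\qquad k=10t,\qquad r=d-k.$$

\begin{thm}\label{thmrandom}
If $d$ is large enough and $n\ge2d$, then $sat_{VC}(n,d-1)\le2^{d+k}$.
\end{thm}

The following lemma provides the parity-check matrix of our code.

\begin{lemma}\label{code}
There are vectors $h_1,\dots,h_{2r}$ spanning $\F^r$ with the following property. For every non-zero $\sigma\in\F^r$ there are at least $2^{r-9t-1}$ sets $I\subseteq[2r]$ such that $(h_i)_{i\in I}$ is linearly independent and has sum $\sigma$.
\end{lemma}

\begin{proof}
Choose the $h_i$ independently and uniformly, and put $N=2r-8t$. With probability at least $1-\binom Nt2^{r-(N-t)}=1-o(1)$, any $N-t$ of the first $N$ vectors span $\F^r$. It suffices to show that, for fixed $\sigma\neq0$, the probability that this event holds and the conclusion fails for $\sigma$ is $o(2^{-r})$.

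Call a set $I$ \emph{free} if $\sigma$ and the $h_i$, $i\in I$, are linearly independent. For $i\le N$, let $\pi_i$ be the proportion of sets $I\subseteq[i-1]$ for which $|I|\le r-2t$ and $h_i$ is in the span of $\sigma$ and $(h_l)_{l\in I}$. Given $h_1,\dots,h_{i-1}$, the expectation of $\pi_i$ is at most $2^{1-2t}$, so $\pi_i>2^{1-t}$ has conditional probability at most $2^{-t}$. Therefore the set $J=\{i\le N:\pi_i\le2^{1-t}\}$ has at least $N-t$ elements, except with probability at most $2^{N-t^2}=o(2^{-r})$.

Fix $h_1,\dots,h_N$ such that $|J|\ge N-t$ and $(h_i)_{i\in J}$ spans $\F^r$. By Hoeffding's inequality, the proportion of subsets of $J$ with more than $r-2t$ elements is at most $e^{-4t^2/r}$. So the proportion of subsets of $J$ that are not free is at most
$$\eta:=e^{-4t^2/r}+N2^{1-t}\le\tfrac12\cdot2^{-t^2/r}.$$
Each $\tau\in\F^r$ equals $\sum_{i\in I}h_i$ for exactly $2^{|J|-r}\ge2^{r-9t}$ sets $I\subseteq J$. Call $\tau$ \emph{good} if at least half of these are free. At most a $2\eta$-fraction of all $\tau$ are not good. Now reveal the last $8t$ vectors. Except with probability at most $(2\eta)^{8t}\le2^{-8r}$, there is $j>N$ for which $\sigma+h_j$ is good. For every free $I\subseteq J$ with sum $\sigma+h_j$, the set $I\cup\{j\}$ is as required.
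\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmrandom}]
Let $V=\{x\in\F^{2r}:\sum x_ih_i=0\}$, a space of dimension $r$. Call $B\subset[2r]$ an \emph{information set} if the projection $V\to\F^B$ is bijective, or equivalently if $(h_i)_{i\notin B}$ is a basis. Given $y\notin V$, apply Lemma~\ref{code} with $\sigma=\sum y_ih_i$. Each set $I$ from the lemma gives a vector $y+1_I\in V$, and the complement of $I$ contains an information set. So at least a $2^{-9t-1}$-fraction of the vectors of $V$ agree with $y$ on some information set.

Let $K$ be a set of $2k$ new coordinates. For each $T\in\binom Kk$ choose $p_T\in\F^T$ and $x_T\in V$ independently and uniformly. With probability $1-o(1)$ the $x_T$ are distinct, because $16^k2^{-r}=o(1)$, and the following holds.
\begin{itemize}
\item[($*$)] For all $u\in\F^K$ and $y\in\F^{2r}\setminus V$ there is $T$ such that $u|_T=p_T$ and $y$ agrees with $x_T$ on an information set.
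\end{itemize}
Indeed, there are at most $4^d$ pairs $(u,y)$, and each fails with probability at most
$$\exp\Big(-\binom{2k}k2^{-k-9t-1}\Big)\le\exp\Big(-\frac{2^{t-1}}{2k+1}\Big).$$

Fix such a choice. Let $\ff\subseteq\F^K\times V$ consist of the pairs $(u,x_T)$ with $u|_T\ne p_T$, and of the pairs $(u,x)$ in which $x$ is none of the $x_T$ and $u$ has weight at most $k$. The ground set has size $2d$. Consider a $d$-set $T\cup B$, where $T\subseteq K$ and $B\subseteq[2r]$.

If $|T|>k$, note that $2^{|B|}\ge2^{r-k}>\binom{2k}k$, so some vector in $\F^B$ is the trace of no $x_T$. It never occurs together with the all-ones vector on $T$. If $|T|\le k$, then $|B|\ge r$, so $B$ is not shattered unless $|T|=k$ and $B$ is an information set. In that case $T\cup B$ is critical with missing vector $(p_T,x_T|_B)$, since for any $k$-set $T'\ne T$ every vector on $T$ extends to some $u$ with $u|_{T'}\ne p_{T'}$.

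Hence $VC(\ff)<d$, and by ($*$) all admissible vectors lie in $\F^K\times V$, a set of size $2^{d+k}$. It remains to apply Proposition~\ref{dup} to any $i\in[2r]$ with $h_i\ne0$.
\end{proof}

\section{Algebraic construction}\label{exact}

Let $d\ge4$, and from now on put $r=d-3$. We write the points of $W=\F^d$ as $w=(\eps,v,z)$, where $\eps\in\F$, $v=(v_1,v_2)\in\F^2$ and $z\in\F^r$. Let $W_0$ be the set of the eight points with $z=0$.

Let $L$ be the space of linear forms in $z$. Fix a set $D\subseteq L$ with $0\in D$ and $|D|\le5r$ that meets every affine subspace of $L$ of codimension at most two. For $r=1$ take $D=L$. For $r\ge2$ there are fewer than $4^r$ affine subspaces of codimension two, and $(3/4)^5<1/4$. So $5r$ random forms meet them all with positive probability, and a translation ensures $0\in D$. Such blocking sets are standard in coding theory, see e.g.\ \cite{BDGP}. The purpose of $D$ is only to keep the ground set small, and taking $D=L$ gives a fully explicit family on a larger one. Note that $D$ affinely spans $L$, and that $D\cap H$ affinely spans $H$ for every affine hyperplane $H\subset L$.

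Define two sets of functions from $W$ to $\F$:
\begin{align*}
\cg_1&=\{h(\eps,v)+\ell(z):\ h\text{ is affine and non-constant},\ \ell\in D\},\\
\cg_2&=\{\eps+f(v)+z_i\mu(v):\ f\text{ is arbitrary},\ \mu\text{ is affine},\ i\in[r]\}.
\end{align*}
The ground set is $[6]\times(\cg_1\cup\cg_2)$, and we call $t$ the \emph{class} of the coordinate $(t,g)$. The number of coordinates is at most $6\big(14\cdot5r+16(1+7r)\big)<1100d$. The family is
$$\ff=\{F_w:w\in W\setminus W_0\}\cup\{F_E:E\in\ee\},$$
where $F_w(t,g)=g(w)$, and $F_E(t,g)=1$ if and only if $t\in E$.

\begin{thm}\label{thmexact}
The family $\ff$ is $(d-1)$-saturated.
\end{thm}

The functions in $\cg_1$ separate the points of $W$, and each $F_w$ takes both values on every class. Hence any two of the listed vectors differ in at least two classes, and $|\ff|=2^d-8+10$. So Theorem~\ref{thmexact} and Proposition~\ref{dup} complete the proof of Theorem~\ref{main}.

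We bound the VC-dimension in Subsection~\ref{sec41}. In Subsection~\ref{sec42} we show that an admissible vector either is some $F_E$ or determines a non-zero value of $z$. In Subsection~\ref{sec43} we recover $v$ and $\eps$ in the latter case.

\subsection{The VC-dimension}\label{sec41}

\begin{lemma}\label{vc}
No $d$-set is shattered by $\ff$.
\end{lemma}

\begin{proof}
Suppose that a $d$-set $S$ is shattered. If $S$ meets at most three classes, then the vectors $F_E$ have at most seven traces on it, and $\ff$ has at most $2^d-1$. So $S$ meets at least four classes.

The traces on $S$ are all $2^d$ vectors together with two repeated ones. Every function in $\cg_1\cup\cg_2$ is balanced for each fixed $z$, so every coordinate equals $1$ on exactly half of $\ff$. The two repeated vectors are therefore complementary, and for any three distinct $i,j,k\in S$ we get
\begin{equation}\label{triple}
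\sum_{F\in\ff}(-1)^{F(i)+F(j)+F(k)}=0.
\end{equation}
Take four coordinates of $S$ from distinct classes. If none of their functions involves $\eps$, then all four are affine. Otherwise we can pick three of them of which an odd number involve $\eps$. In both cases we find three functions whose sum is affine or has the form $\eps+q(v,z)$. For these three, the eight vectors $F_w$ with a given $z\neq0$ contribute $0$ or $\pm8$ to \eqref{triple}. The vectors $F_E$ contribute $\pm4$ by Claim~\ref{design}~(i), a contradiction.
\end{proof}

For the rest of the paper, $y$ is a fixed admissible vector, and our goal is to show that $y\in\ff$. A set $S=\{(t_1,g_1),\dots,(t_d,g_d)\}$ is a \emph{frame} if $\Phi=(g_1,\dots,g_d):W\to\F^d$ is a bijection, that is, if the values $g_i(w)$ determine $w$.

\begin{lemma}\label{frame}
Let $S$ be a frame.

(i) If seven vectors of $\Phi(W_0)$ are traces of vectors $F_E$, then $y|_S$ is not the eighth.

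(ii) If the classes met by $S$ form a triple $T$, and functions from the same class agree on $W_0$, then $y$ is not identically $\beta(T)$ on $S$.
\end{lemma}

\begin{proof}
The vectors $F_w$ give all traces outside $\Phi(W_0)$, which proves (i). In (ii), $\Phi(W_0)$ consists of the eight vectors that are constant on each class, so we may combine (i) with Claim~\ref{design}~(i).
\end{proof}

\subsection{Frames with three classes}\label{sec42}

The letter $h$ will always stand for a non-constant affine function of $(\eps,v)$. Its \emph{direction} is its linear part, so there are seven directions.

\begin{lemma}\label{slope}
Either $y=F_E$ for some $E\in\ee$, or there is a non-zero $\zeta\in\F^r$ such that
\begin{equation}\label{eqslope}
y(t,h+\ell)=y(t,h)+\ell(\zeta)\qquad\text{for all }t,\ h\text{ and }\ell\in D.
\end{equation}
\end{lemma}

\begin{proof}
Put $Y^\beta(t,h)=\{\ell\in D:y(t,h+\ell)=\beta\}$. We first observe the following.
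\begin{itemize}
\item[(A)] Let $\beta=\beta(\{t_1,t_2,t_3\})$ and let $h_1,h_2,h_3$ have linearly independent directions. If the three sets $Y^\beta(t_i,h_i)$ are non-empty, then there is $\zeta\ne0$ such that $\ell\mapsto\ell(\zeta)$ is constant on each of them.
\end{itemize}
To see this, pick $\ell_i\in Y^\beta(t_i,h_i)$. If there is no such $\zeta$, then the forms $\ell+\ell_i$ with $\ell\in Y^\beta(t_i,h_i)$, $i=1,2,3$, span $L$. Choose a basis among them. The $r$ corresponding coordinates $(t_i,h_i+\ell)$ and the three coordinates $(t_i,h_i+\ell_i)$ form a frame that violates Lemma~\ref{frame}~(ii).

Say that a value $\beta$ is \emph{rich} in class $t$ if some $Y^\beta(t,h)$ affinely spans $L$.

\smallskip
\textbf{Case 1:} no value is rich in any class. Then $Y^0(t,h)$ and $Y^1(t,h)$ lie in two affine hyperplanes. These cover $D$, so they are complementary by the choice of $D$. Thus \eqref{eqslope} holds for each pair $(t,h)$ with some $\zeta_{t,h}\ne0$. Each $Y^\beta(t,h)$ affinely spans its hyperplane, so $\zeta_{t,h}$ is the only non-zero $\zeta$ for which $\ell(\zeta)$ is constant on it. By (A), $\zeta_{t,h}=\zeta_{t',h'}$ whenever $t\ne t'$ and $h,h'$ have different directions. Any two pairs can be compared in this way with a common third pair, so all $\zeta_{t,h}$ are equal.

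\smallskip
\textbf{Case 2:} some value is rich in some class. Say that $\beta$ is \emph{frequent} in class $t$ if the functions $h$ with $Y^\beta(t,h)\ne\emptyset$ have at least four different directions. If $\beta$ is not frequent, then $Y^{\beta+1}(t,h)=D$ for functions $h$ of at least four directions, and so $\beta+1$ is both rich and frequent. Given one direction and two lists of four directions, we can complete it to a basis with one direction from each list. Hence (A) implies:
\begin{itemize}
\item[(B)] If $\beta=\beta(\{t,s,s'\})$ is rich in $t$, then it is not frequent in both $s$ and $s'$.
\end{itemize}

Let $\beta$ be rich in some class. By (B) and Claim~\ref{design}~(ii), there are at least three classes in which $\beta$ is not frequent. In them $\beta+1$ is rich, so there are also at least three classes in which $\beta+1$ is not frequent. Consequently, every class $t$ has exactly one frequent value $e_t$, we have $Y^{e_t}(t,h)=D$ for functions $h$ of at least four directions, and $E=\{t:e_t=1\}$ is a triple. By (B), $\beta(E)\ne1$, that is, $E\in\ee$.

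Suppose that $y(t,g)=\beta\ne e_t$. By Claim~\ref{design}~(ii), there are $s,s'$ with $e_s=e_{s'}=\beta=\beta(\{t,s,s'\})$. If $g=h+\ell\in\cg_1$, choose $h',h''$ such that $h,h',h''$ have independent directions and $Y^\beta(s,h')=Y^\beta(s',h'')=D$. This contradicts (A), so $y=F_E$ on $[6]\times\cg_1$. If $g\in\cg_2$, take $(t,g)$, $(s',v_2)$ and $r+1$ coordinates $(s,v_1+\ell)$ with affinely independent $\ell\in D$. They form a frame that violates Lemma~\ref{frame}~(ii). Therefore $y=F_E$.
\end{proof}

\subsection{Frames with four classes}\label{sec43}

It remains to prove the following.

\begin{lemma}\label{point}
If \eqref{eqslope} holds with $\zeta\ne0$, then $y=F_{w^*}$ for some $w^*=(\eps^*,v^*,\zeta)$.
\end{lemma}

Fix $j$ with $\zeta_j=1$. Let $\cq$ be the $7$-dimensional space of functions $f(v)+z_j\mu(v)$ with $f$ arbitrary and $\mu$ affine, and write $y_t(q)=y(t,\eps+q)$ for $q\in\cq$.

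Given $t$, $h$ and $\beta$, fix a set $P^\beta(t,h)$ of $r$ coordinates $(t,h+\ell)$, where the forms $\ell\in D$ are affinely independent and satisfy $\ell(\zeta)=y(t,h)+\beta$. By \eqref{eqslope}, $y$ is identically $\beta$ on this set. The differences of these forms span the space of forms vanishing at $\zeta$. So the functions in $P^\beta(t,h)$ determine the pair $\{z,z+\zeta\}$, and together with $z_j$ they determine $z$.

\begin{cla}\label{odd}
For all $t$ and $q\in\cq$ we have $y_t(q+z_j)\ne y_t(q)$.
\end{cla}

\begin{proof}
Suppose that both values equal $\beta$, and choose $s,s'$ with $\beta(\{t,s,s'\})=\beta$. Take $(t,\eps+q)$, $(t,\eps+q+z_j)$, the set $P^\beta(s,v_1)$ and one element of $P^\beta(s',v_2)$. These $d$ coordinates determine $z$, then $v$, then $\eps$, which contradicts Lemma~\ref{frame}~(ii).
\end{proof}

A \emph{line} is a $2$-element subset $A$ of the plane $\F^2$. Let $h_A(v)$ be the affine function that vanishes exactly on $A$. For a class $a$, put
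$$\sigma_a(A)=\{v:h_A(v)=y(a,h_A)\},\qquad g_{a,A}=h_A(v)+y(a,h_A)z_j.$$
Thus $\sigma_a(A)$ is either $A$ or its complement. The zero set of $g_{a,A}$ in the plane is $A$ when $z_j=0$ and $\sigma_a(A)$ when $z_j=1$. Every function in $P^0(a,h_A)$ differs from $g_{a,A}$ by a linear form in $z$ that vanishes at $\zeta$. So it agrees with $g_{a,A}$ on $W_0$, and it determines the value of $g_{a,A}$ once the pair $\{z,z+\zeta\}$ is known.

For $u,x\in\F^2$ define
$$m_{u,x}=\begin{cases}1+1_{\{u\}}(v)&\text{if }z_j=0,\\ 1_{\{x\}}(v)&\text{if }z_j=1.\end{cases}$$
This function lies in $\cq$, since $1_{\{u\}}+1_{\{x\}}$ is affine. For distinct classes $s,t$, we say that $(u,x)$ \emph{flips} $\{s,t\}$ if $y_s(q)\ne y_t(q+m_{u,x})$ for all $q\in\cq$, and that it \emph{preserves} $\{s,t\}$ if $y_s(q)=y_t(q+m_{u,x})$ for all $q\in\cq$. Both notions are symmetric in $s$ and $t$.

\begin{cla}\label{flip}
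Let $\{c,e\}$ be the opposite of $\{a,b\}$. If lines $A,B$ satisfy $A\cap B=\{u\}$ and $\sigma_a(A)\cap\sigma_b(B)=\{x\}$, then $(u,x)$ flips $\{c,e\}$.
\end{cla}

\begin{proof}
Take $P^0(a,h_A)$, one element of $P^0(b,h_B)$, and the coordinates $(c,\eps+q)$ and $(e,\eps+q+m_{u,x})$. They determine $\{z,z+\zeta\}$ and the values of $g_{a,A}$, $g_{b,B}$ and $m_{u,x}$. The function $m_{u,x}$ is the indicator of the event $g_{a,A}=g_{b,B}=0$ when $z_j=1$, and of the complementary event when $z_j=0$. So we recover $z_j$, and then $z$, $v$ and $\eps$. Thus we have a frame. The vectors of $\Phi(W_0)$ are constant on classes, and on the classes $(a,b,c,e)$ they read
$$0000,\ 0011,\ 0110,\ 0101,\ 1010,\ 1001,\ 1110,\ 1101.$$
All but the first appear in \eqref{nine}. By Lemma~\ref{frame}~(i), $y_c(q)$ and $y_e(q+m_{u,x})$ are not both $0$. Replacing $q$ with $q+z_j$ and using Claim~\ref{odd}, we see that they are not both $1$ either.
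\end{proof}

\begin{cla}\label{pres}
Let $abc\in\ee$ and let $A$ be a line. If $u'\notin A$ and $x'\notin\sigma_a(A)$, then $(u',x')$ preserves $\{b,c\}$.
\end{cla}

\begin{proof}
Let $\{c,e\}$ be the opposite of $\{a,b\}$. By Claim~\ref{flip}, some $(u,x)$ with $u\in A$ and $x\in\sigma_a(A)$ flips $\{c,e\}$. Take $P^0(a,h_A)$ together with
$$(b,\eps+q+m_{u',x'}),\qquad(c,\eps+q),\qquad(e,\eps+q+m_{u,x}).$$
These coordinates determine $\{z,z+\zeta\}$ and the triple $(g_{a,A},m_{u',x'},m_{u,x})$. As $v$ runs over the plane, this triple takes the values
$$010,\ 011,\ 101,\ 111\ \text{ if }z_j=0,\qquad 001,\ 000,\ 110,\ 100\ \text{ if }z_j=1.$$
It therefore determines $z_j$ and $v$, and we again have a frame. On the classes $(a,b,c,e)$, the vectors of $\Phi(W_0)$ are
$$0100,\ 0011,\ 0101,\ 0010,\ 1001,\ 1110,\ 1101,\ 1010.$$
All but $0010$ appear in \eqref{nine}. So $\big(y_b(q+m_{u',x'}),\,y_c(q),\,y_e(q+m_{u,x})\big)$ is not $(0,1,0)$. Replacing $q$ with $q+z_j$ shows that it is not $(1,0,1)$. Its last two entries differ, hence its first two are equal.
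\end{proof}

\begin{cla}\label{vstar}
There is $v^*\in\F^2$ that lies on all the lines $\sigma_a(A)$. For every $u$ and every pair of classes, $(u,x)$ flips the pair if $x=v^*$ and preserves it otherwise.
\end{cla}

\begin{proof}
Fix $u$ and a pair $\{b,c\}$. By Claims~\ref{design}~(iii) and~\ref{flip}, some $(u,x)$ flips $\{b,c\}$. Let $abc\in\ee$. By Claim~\ref{pres}, $x$ lies on $\sigma_a(A)$ for each of the three lines $A$ avoiding $u$. These lines are pairwise non-parallel, so $x$ is the unique common point of the three lines $\sigma_a(A)$, and we may denote it by $x_a(u)$. Any other point $x'$ is missed by one of them, so $(u,x')$ preserves $\{b,c\}$.

Any two classes $a,a'$ form the opposite of some $\{b,c\}$, which gives $x_a(u)=x_{a'}(u)$. Call this common point $x(u)$. It is the only $x$ for which $(u,x)$ flips some pair. Claim~\ref{flip} then shows that $x(u)\in\sigma_a(A)$ also for the lines $A$ through $u$. So $x(u)$ is the common point of all the lines $\sigma_a(A)$, and in particular it does not depend on $u$.
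\end{proof}

\begin{proof}[Proof of Lemma~\ref{point}]
Put $\delta_t(q)=y_t(q)+q(v^*,\zeta)$. Since $m_{u,x}(v^*,\zeta)=1$ exactly when $x=v^*$, Claim~\ref{vstar} gives
$$\delta_s(q)=\delta_t(q+m_{u,x})\qquad\text{for all }s\ne t,\ q\in\cq\text{ and }u,x\in\F^2.$$
Comparing two classes with a third, we see that $\delta_t$ does not depend on $t$. It is then invariant under adding any $m_{u,x}$. The functions $m_{u,x}$ span $\cq$. Indeed, their pairwise sums include $z_j1_A(v)$ and $(1+z_j)1_A(v)$ for all lines $A$. These span the $6$-dimensional subspace in which $f$ is affine, and $m_{u,x}$ lies outside it. Hence $\delta_t(q)$ is a constant, which we call $\eps^*$.

Let $w^*=(\eps^*,v^*,\zeta)$. We have shown that $y$ agrees with $F_{w^*}$ on all coordinates $(t,\eps+q)$ with $q\in\cq$. It also agrees with $F_{w^*}$ on the coordinates $(t,h_A)$, because $v^*\in\sigma_t(A)$. Every $h$ has one of these two forms, so $y=F_{w^*}$ on $[6]\times\cg_1$ by \eqref{eqslope}. In particular, $w^*$ does not depend on the choice of $j$.

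Finally, let $g=\eps+f(v)+z_i\mu(v)\in\cg_2$. If $\zeta_i=1$, we may take $j=i$ above, and so $y(t,g)=g(w^*)$. Let $\zeta_i=0$, and suppose that $y(t,g)=\beta\ne g(w^*)$. The function $g'=\eps+f(v)+z_j$ satisfies $y(t,g')=g'(w^*)=\beta$. Choose $s,s'$ with $\beta(\{t,s,s'\})=\beta$, and put $h=v_1+v_1^*+\beta$ and $h'=v_2+v_2^*+\beta$. Then $y$ is identically $\beta$ on the $d$-set
$$P^\beta(s,h)\cup\{(s',h'),(t,g),(t,g')\}.$$
Its functions determine $\{z,z+\zeta\}$. Since $z_i$ and all the forms used in $P^\beta(s,h)$ vanish at $\zeta$, they also determine $z_i$ and $v$. Next we recover $z_j=g+g'+z_i\mu(v)$, and then $z$ and $\eps$. So this set is a frame that violates Lemma~\ref{frame}~(ii). Thus $y=F_{w^*}$.
\end{proof}

By Lemmas~\ref{slope} and~\ref{point}, every admissible vector belongs to $\ff$. Together with Lemma~\ref{vc}, this proves Theorem~\ref{thmexact}.

\end{document}
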